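\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wD}{\widetilde{\mathcal{D}}}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\ou}{\overline{u}}
\newcommand{\finis}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Short Proof of Fast Decay\\ for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ancona, Bressan, Marconi and Talamini proved that solutions of a scalar
conservation law with uniformly convex flux have total variation of order
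$t^{\alpha-1}$, provided that the initial data lie in an intermediate domain
$\cP_\alpha$ with $1/2<\alpha<1$. This note gives a short proof of their
theorem, which requires no decomposition of the initial data. The only tools
are the Lax-Oleinik formula and the Cauchy-Schwarz inequality. The resulting
estimate has an explicit constant, and is also valid for data without compact
support.
\end{abstract}

\section{Introduction}

Let $t\mapsto S_t\ou$ denote the entropy weak solution \cite{Cr,Kr} of the
Cauchy problem
\begin{equation}\label{claw}
u_t+f(u)_x~=~0,\qquad\qquad u(0,\cdot)~=~\ou\,\in\,\bL^1(\R)\cap\bL^\infty(\R),
\end{equation}
where the flux $f$ is uniformly convex. When $\ou$ has compact support,
Oleinik's inequality \cite{Ol} bounds the total variation of $S_t\ou$ by a
multiple of $t^{-1}$, for small $t$. When $\ou$ has bounded variation, there is
a bound independent of $t$. The rates between these two extremes correspond to
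the domains
\[
\wD_\alpha~\doteq~\Big\{\ou\in\bL^1(\R)\cap\bL^\infty(\R)\,;~~
\sup_{0<t<1}t^{1-\alpha}\,\TV\{S_t\ou\}<+\infty\Big\},\qquad 0<\alpha<1.
\]

To identify elements of $\wD_\alpha$, Ancona, Bressan, Marconi and Talamini
\cite{ABMT} introduced the following condition.
\begin{itemize}
\item[{\bf (P$_\alpha$)}] {\it There is a constant $C$ such that, for each
$0<\lambda\le1$, the function $\ou$ has variation at most
$C\lambda^{\alpha-1}$ on the complement of some open set $V(\lambda)$ of
measure at most $C\lambda^\alpha$.}
\end{itemize}
Their main result, Theorem~6.1 in \cite{ABMT}, is a quantitative form of the
implication
\begin{equation}\label{impl}
\ou~\text{ satisfies {\bf (P$_\alpha$)}}\qquad\Longrightarrow\qquad
\ou\in\wD_\alpha\,,\qquad\qquad 1/2<\alpha<1.
\end{equation}
They also showed that \eqref{impl} is false when $\alpha\le 1/2$.

The proof in \cite{ABMT} has two parts. First, by an iterated construction of
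envelopes, $\ou$ is expanded into a series of one-sided Lipschitz functions,
and each of these is cut into bumps whose height is controlled by their width.
Then the downward jumps of the solution are sorted into three classes, and each
class is estimated by a separate argument.

The purpose of this note is to prove the same theorem directly from the
definition. If the solution drops by an amount $\delta$ between two points, we
follow the characteristics back to their feet $a<b$, and find that the
difference $\ou(a+s)-\ou(b-s)$ has mean value at least $\delta/2$ for
$0<s<t\delta/2$. This difference can be evaluated on any $BV$ function that
agrees with $\ou$ at the two points $a+s$ and $b-s$. One thus obtains a single
inequality, valid for every drop, which can be summed by the Cauchy-Schwarz
inequality.

Several ideas are retained from \cite{ABMT}: the reduction to the negative
variation, the use of the Lax formula to compare $t\delta^2$ with an integral of
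the initial data, and the geometric series which produces the threshold
$\alpha=1/2$. What is new is the two-point comparison just described, and the
way in which it is summed. Together, they replace both the decomposition theorem
and the distinction of cases. No result of \cite{ABMT} is used in the proof.

The note is arranged in three further sections. Section~\ref{s:2} recalls the
definition of $\cP_\alpha$ and works out an example. Section~\ref{s:3} contains
an elementary lemma on the oscillation of the initial data. In
Section~\ref{s:4} the decay estimate is proved for Burgers' equation, and then
extended to all uniformly convex fluxes in Remark~\ref{r:flux}.

Background on conservation laws and on the Lax-Oleinik formula is available in
\cite{Da,Ev,Lax}. For genuinely nonlinear $2\times2$ systems, Bressan, Marconi
and Vaidya \cite{BMV} proved that small solutions with fast decay are unique.
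They also constructed such solutions under a stronger form of
{\bf (P$_\alpha$)}, which limits the number of components of $V(\lambda)$.

\section{The domains $\cP_\alpha$}\label{s:2}

We write $\TV\{w\,;\,I\}$ for the pointwise variation of $w$ on a set $I$, and
omit $I$ when $I=\R$. A $BV$ function defined only almost everywhere is
identified with its right continuous representative, which has the least
variation among all representatives.

Let $0<\alpha<1$ and $\ou\in\bL^1(\R)\cap\bL^\infty(\R)$. Following
\cite{ABMT}, call $\|\ou\|_{\cP_\alpha}$ the infimum of all constants $M$ with
this property: for every $\lambda\in\,]0,1]$ there exists $w\in\bL^1(\R)$ such
that
\begin{equation}\label{Pa}
\TV\{w\}~\le~M\lambda^{\alpha-1},\qquad\qquad
\meas\{x\,;~\ou(x)\neq w(x)\}~\le~M\lambda^\alpha.
\end{equation}
The domain $\cP_\alpha$ consists of those $\ou$ for which
$\|\ou\|_{\cP_\alpha}$ is finite. It contains every $\ou$ satisfying
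{\bf (P$_\alpha$)}. Indeed, \eqref{Pa} holds with $M=C$ if we take $w=\ou$
outside $V(\lambda)$, and $w=\ou(a)$ on each component $]a,b[$ of
$V(\lambda)$.

The following example, not needed in the proof, suggests the form of the
estimate that one should seek for Burgers' equation
\begin{equation}\label{Bur}
u_t+\Big(\frac{u^2}{2}\Big)_x~=~0.
\end{equation}

\begin{example}\label{ex}
Take $\ou=H>0$ on $[0,\ell]$, and $\ou=0$ elsewhere. For $t\ge 2\ell/H$, the
solution of \eqref{Bur} equals $x/t$ on the interval $[0,\sqrt{2H\ell t}\,]$
and vanishes outside it. Therefore
\[
\TV\{S_t\ou\}~=~2\sqrt{\frac{2H\ell}{t}}~=~
\frac{2}{\sqrt t}\,\Big(\TV\{\ou\}\cdot\meas\{\ou\ne0\}\Big)^{1/2}.
\]
The relevant quantity is thus the geometric mean of a variation and a measure.
For the two bounds in \eqref{Pa}, this mean is $M\lambda^{\alpha-1/2}$. It is
summable over dyadic values of $\lambda$ exactly when $\alpha>1/2$.
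\end{example}

\section{An oscillation estimate for the initial data}\label{s:3}

The next lemma is proved by a stopping argument: two values of $\ou$ are
compared through the first approximation which reproduces both of them.

\begin{lemma}\label{l:osc}
Let $\ou:\R\to\R$ be measurable. Let $w_0,w_1,\ldots$ be functions of bounded
variation, and assume that the sets $E_k\doteq\{\ou\ne w_k\}$ satisfy
$\meas(E_k)\to0$. Then, for every interval $I=\,]a,b[\,$ and every
$0<h\le(b-a)/2$, one has
\begin{equation}\label{osc}
\begin{aligned}
&\int_0^h\big|\ou(a+s)-\ou(b-s)\big|\,ds\\
&\qquad\le~h\cdot\TV\{w_0\,;\,I\}
+\sum_{k\ge1}\TV\{w_k\,;\,I\}\cdot\meas(E_{k-1}\cap I).
\end{aligned}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Define
\[
B_k~\doteq~\big\{s\in\,]0,h[\,;~~a+s\in E_k~\text{ or }~b-s\in E_k\big\}.
\]
Since $]a,a+h[$ and $]b-h,b[$ are disjoint subsets of $I$, we have
$\meas(B_k)\le\meas(E_k\cap I)$, which tends to zero. Hence, for a.e.\
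$s\in\,]0,h[\,$, there is a first index $k$ such that $s\notin B_k$. For this
index,
\[
\big|\ou(a+s)-\ou(b-s)\big|~=~\big|w_k(a+s)-w_k(b-s)\big|~\le~\TV\{w_k\,;\,I\},
\]
and either $k=0$ or $s\in B_{k-1}$. The integrand in \eqref{osc} is therefore
bounded a.e.\ by
\[
\TV\{w_0\,;\,I\}+\sum_{k\ge1}\TV\{w_k\,;\,I\}\cdot\mathbf 1_{B_{k-1}}(s).
\]
Integrating over $]0,h[$ we obtain \eqref{osc}.\finis

\section{Fast decay of the total variation}\label{s:4}

We can now prove the decay estimate.

\begin{theorem}\label{t:main}
Let $1/2<\alpha<1$ and $\ou\in\cP_\alpha$. Then the entropy solution of
\eqref{Bur} with initial datum $\ou$ satisfies
\begin{equation}\label{decay}
t^{1-\alpha}\cdot\TV\{S_t\ou\}~\le~\frac{16\,\|\ou\|_{\cP_\alpha}}{2\alpha-1}
\qquad\qquad\text{for all }~0<t\le1.
\end{equation}
\end{theorem}

This yields \eqref{impl}. Theorem~6.1 of \cite{ABMT} asserts the bound
$C_0\|\ou\|_{\cP_\alpha}/(2\alpha-1)$, with an absolute constant $C_0$, for the
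$\limsup$ of the left hand side as $t\to0+$, when $\ou$ has compact support. It
follows from \eqref{decay}, with $C_0=16$.

\medskip
\noindent{\bf Proof.} {\bf 1.} Fix $t\in\,]0,1]$. For each $x\in\R$, let $y(x)$
be the smallest point where the function
\[
\Phi_x(y)~\doteq~\int_0^y\ou(z)\,dz+\frac{(x-y)^2}{2t}
\]
attains its global minimum. The Lax-Oleinik theorem (see \cite{Lax} or
\cite[Section~3.4]{Ev}) states that the map $x\mapsto y(x)$ is nondecreasing,
and that
\[
u(x)~\doteq~\frac{x-y(x)}{t}
\]
coincides a.e.\ with $S_t\ou$. It is thus enough to bound the pointwise
variation of $u$.

Take any $M>\|\ou\|_{\cP_\alpha}$. Using \eqref{Pa} with
$\lambda=\lambda_k\doteq4^{-k}t$, we find functions $w_k$ and sets
$E_k\doteq\{\ou\neq w_k\}$ such that
\begin{equation}\label{wk}
\TV\{w_k\}~\le~M\lambda_k^{\alpha-1},\qquad\quad
\meas(E_k)~\le~M\lambda_k^\alpha,\qquad\quad k\ge0.
\end{equation}

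\medskip
\noindent{\bf 2. (Tracing back one drop).} Let $x<x'$ be two points with
$\delta\doteq u(x)-u(x')>0$, and set
\[
a\doteq y(x),\qquad b\doteq y(x'),\qquad I\doteq\,]a,b[\,,\qquad
h\doteq\frac{t\delta}{2}\,.
\]
Observe that $b-a=x'-x+t\delta>2h$. By minimality we have
$\Phi_x(a+h)\ge\Phi_x(a)$ and $\Phi_{x'}(b-h)\ge\Phi_{x'}(b)$, that is,
\begin{equation}\label{feet}
\int_0^h\ou(a+s)\,ds~\ge~h\,u(x)-\frac{h^2}{2t}\,,\qquad\quad
\int_0^h\ou(b-s)\,ds~\le~h\,u(x')+\frac{h^2}{2t}\,.
\end{equation}
Taking the difference and applying Lemma~\ref{l:osc}, we get
\[
\frac{t\delta^2}{4}~=~h\delta-\frac{h^2}{t}~\le~
\frac{t\delta}{2}\,\TV\{w_0\,;\,I\}
+\sum_{k\ge1}\TV\{w_k\,;\,I\}\cdot\meas(E_{k-1}\cap I).
\]
For $A,B\ge0$, the inequality $\delta^2\le A\delta+B$ implies
$\delta\le A+\sqrt B$. Since the square root is subadditive, it follows that
\begin{equation}\label{one}
\delta~\le~2\,\TV\{w_0\,;\,I\}+\frac{2}{\sqrt t}\sum_{k\ge1}
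\Big(\TV\{w_k\,;\,I\}\cdot\meas(E_{k-1}\cap I)\Big)^{1/2}.
\end{equation}

\medskip
\noindent{\bf 3. (Summing over all drops).} Given $x_0<x_1<\cdots<x_n$, put
$\delta_i\doteq u(x_{i-1})-u(x_i)$ and $\cN\doteq\{i\,;~\delta_i>0\}$. Because
$y$ is nondecreasing, the intervals $I_i\doteq\,]y(x_{i-1}),y(x_i)[$ are
pairwise disjoint. For every $k\geq 0$ we thus have
\[
\sum_{i\in\cN}\TV\{w_k\,;\,I_i\}~\le~\TV\{w_k\},\qquad\quad
\sum_{i\in\cN}\meas(E_k\cap I_i)~\le~\meas(E_k).
\]
We add up \eqref{one} over $i\in\cN$ and, for each fixed $k$, apply the
Cauchy-Schwarz inequality to the sum over $i$. This gives
\[
\sum_{i\in\cN}\delta_i~\le~2\,\TV\{w_0\}+\frac{2}{\sqrt t}\sum_{k\ge1}
\Big(\TV\{w_k\}\cdot\meas(E_{k-1})\Big)^{1/2}.
\]
Moreover, $\sum_{i=1}^n|\delta_i|=2\sum_{i\in\cN}\delta_i+u(x_n)-u(x_0)$. Since
$u\in\bL^1(\R)$, any partition can be enlarged by two new endpoints where $|u|$
is as small as we like. Hence
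\begin{equation}\label{key}
\TV\{u\}~\le~4\,\TV\{w_0\}+\frac{4}{\sqrt t}\sum_{k\ge1}
\Big(\TV\{w_k\}\cdot\meas(E_{k-1})\Big)^{1/2}.
\end{equation}

\medskip
\noindent{\bf 4. (Summing over all scales).} Set $\theta\doteq2\alpha-1\in\,]0,1[\,$.
By \eqref{wk}, the $k$-th term of the series in \eqref{key} is at most
\[
M\,\big(\lambda_k^{\alpha-1}\,(4\lambda_k)^\alpha\big)^{1/2}~\le~
2M\,t^{\alpha-1/2}\,2^{-\theta k}.
\]
Using $2^\theta-1\ge\theta\ln2$, we conclude that
\[
t^{1-\alpha}\cdot\TV\{u\}~\le~M\Big(4+\frac{8}{2^\theta-1}\Big)~\le~
\frac M\theta\Big(4+\frac{8}{\ln2}\Big)~\le~\frac{16\,M}{\theta}\,.
\]
Letting $M$ decrease to $\|\ou\|_{\cP_\alpha}$, we obtain \eqref{decay}.\finis

\begin{remark}
The inequality \eqref{key} does not involve $\alpha$. Its proof is valid for
every $t>0$ and every sequence of $BV$ functions $w_k$ with $\meas(E_k)\to0$.
In Example~\ref{ex}, with $w_0=0$ and $w_k=\ou$ for $k\ge1$, its right hand
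side is exactly twice its left hand side.
\end{remark}

\begin{remark}\label{r:flux}
The same proof covers \eqref{claw} for any flux $f\in\mathcal C^2$ with
$f''\ge c>0$, the case considered in \cite[Remark~6.2]{ABMT}. Let $f^*$ be the
Legendre transform of $f$. Its derivative $g\doteq(f^*)'=(f')^{-1}$ is
Lipschitz continuous with constant $1/c$. The Lax-Oleinik theorem (see
\cite{Lax} or \cite[Section~11.4]{Da}) holds as stated in step {\bf 1}, with
\[
\Phi_x(y)~\doteq~\int_0^y\ou(z)\,dz+t\,f^*\Big(\frac{x-y}{t}\Big),\qquad\quad
u(x)~\doteq~g\Big(\frac{x-y(x)}{t}\Big).
\]
In step {\bf 2} we now take $h\doteq ct\delta/2$. Then
\[
b-a~=~x'-x+t\,\big[f'(u(x))-f'(u(x'))\big]~>~2h,
\]
while the minimality of $a$ and $b$ yields
\[
\begin{aligned}
\int_0^h\ou(a+s)\,ds&~\ge~\int_0^h g\Big(\frac{x-a-s}{t}\Big)\,ds
~\ge~h\,u(x)-\frac{h^2}{2ct}\,,\\
\int_0^h\ou(b-s)\,ds&~\le~\int_0^h g\Big(\frac{x'-b+s}{t}\Big)\,ds
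~\le~h\,u(x')+\frac{h^2}{2ct}\,.
\end{aligned}
\]
These are the inequalities \eqref{feet}, with $ct$ in place of $t$. The flux
plays no further role in the argument. Choosing $\lambda_k\doteq4^{-k}ct$, we
therefore obtain
\[
\TV\{S_t\ou\}~\le~\frac{16\,\|\ou\|_{\cP_\alpha}}{2\alpha-1}\,(ct)^{\alpha-1}
\qquad\qquad\text{for all }~0<t\le1/c.
\]
Since one can always assume $c\le1$, this proves \eqref{impl} for every
uniformly convex $\mathcal C^2$ flux.
\end{remark}

\end{document}
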